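\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\osp}{\mathfrak{osp}_q(1|2)}
\newcommand{\qhyp}[2]{{}_4\varphi_3\!\left(\genfrac{}{}{0pt}{}{#1}{#2};p,p\right)}

\begin{document}
\title[The Racah problem for $\osp$]{A short solution of the Racah problem for the quantum superalgebra $\osp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Genest, Vinet and Zhedanov that expresses the Racah coefficients of $\osp$ by $p$-Racah polynomials with $p=-q$. Modulo the image of the raising operator, the two intermediate Casimir operators are bidiagonal on the product vectors whose middle factor is in its ground state. The spectra and the ${}_4\varphi_3$ series are read off from these two matrices. The $q$-deformed Bannai--Ito relations and the value of their Casimir operator are derived from the same matrices.
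\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to obtain the Racah coefficients of $\osp$ directly from the coproduct of the raising and lowering operators.

The Bannai--Ito polynomials are limits of the $q$-Racah polynomials in which the base tends to $-1$ \cite{BI}, and they give the Racah coefficients of $\mathfrak{osp}(1|2)$ \cite{GVZ14}. Genest, Vinet and Zhedanov \cite{GVZ} found the quantum version of this result: the Racah coefficients of $\osp$ are orthonormalized $p$-Racah polynomials with $p=-q$. Their proof follows the method of Granovskii and Zhedanov \cite{GZ}. The intermediate Casimir operators are first shown to generate a $q$-deformed Bannai--Ito algebra, whose own Casimir operator is then evaluated. Both steps are long computations in the triple tensor product and are not displayed. The spectra are next found from the Clebsch--Gordan decomposition, the tridiagonal representations of the algebra are constructed, and the resulting recurrence relation is identified.

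More has since been learned about this algebra, mostly in the parallel case of $U_q(\mathfrak{sl}_2)$. The universal $R$-matrix reduces its relations to a single one, which is checked by expansion \cite{CGVZ}. The relations can also be derived from partial traces of $R$-matrices \cite{CVZ}. The work closest to ours is that of Huang \cite{Huang}, who first proves the relations and then identifies the multiplicity spaces with modules on which two generators are bidiagonal. Bases of this kind are the split bases of Terwilliger \cite{T01}, who showed how they lead to the polynomials \cite{T05}. Bidiagonal actions have also been used to compute Racah-type overlaps in models that do not start from a triple tensor product \cite{Meta,Ros}.

Our observation is that a split basis is visible in the tensor product from the start: it consists of the projections of the vectors $\ket{k}\otimes\ket{0}\otimes\ket{N-k}$ on the space of lowest weight vectors. Checking this takes four one-term formulas, and the Racah coefficients follow at once as a single sum. The coproduct of the Casimir operator is never expanded. No Clebsch--Gordan theory, $R$-matrix or quadratic algebra is involved. Two classical identities are quoted, both after the ${}_4\varphi_3$ series has been found: Sears' transformation, to match the parameters of \cite{GVZ}, and the orthogonality relation of the $p$-Racah polynomials, which fixes the normalization as it does in \cite{GVZ}.

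Section 2 sets the notation. The Racah problem is solved in Section 3. In Section 4 we recover the algebraic relations and the Casimir value of \cite{GVZ}, although the solution no longer depends on them. Section 5 comments on the limit $q\to1$, and a brief conclusion follows.

\section{The quantum superalgebra $\osp$}
This section collects the definitions needed to state the problem. The conventions are those of \cite{GVZ}.

\subsection{Generators, Casimir operator and coproduct}
Fix $0<q<1$ and write $[x]_q=(q^x-q^{-x})/(q-q^{-1})$. The algebra $\osp$ \cite{KR}, extended by its grade involution $P$, has the relations
\begin{gather*}
[A_0,A_\pm]=\pm A_\pm,\qquad \{A_+,A_-\}=[2A_0]_{q^{1/2}}=[A_0+\tfrac12]_q+[A_0-\tfrac12]_q,\\
[A_0,P]=0,\qquad \{A_\pm,P\}=0,\qquad P^2=1,
\end{gather*}
where $\{x,y\}=xy+yx$. Its Casimir operator is
\begin{equation}\label{Q}
Q=\big(A_+A_--[A_0-\tfrac12]_q\big)P=\big([A_0+\tfrac12]_q-A_-A_+\big)P.
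\end{equation}
Comparing the two expressions shows that $Q$ is central. With $K=q^{A_0/2}$, the coproduct is the coassociative homomorphism given by
\begin{equation}\label{Delta}
\begin{gathered}
\Delta(A_\pm)=A_\pm\otimes KP+K^{-1}\otimes A_\pm,\\
\Delta(A_0)=A_0\otimes1+1\otimes A_0,\qquad \Delta(P)=P\otimes P.
\end{gathered}
\end{equation}

\subsection{Unitary modules}
For $\epsilon=\pm1$ and $\mu>0$, the module $W^{(\epsilon,\mu)}$ is spanned by orthonormal vectors $\ket n$, $n\geqslant0$, with
\begin{alignat*}{2}
A_0\ket n&=(n+\mu+\tfrac12)\ket n,\qquad& P\ket n&=\epsilon(-1)^n\ket n,\\
A_+\ket n&=\sqrt{\sigma_{n+1}(\mu)}\,\ket{n+1},\qquad& A_-\ket n&=\sqrt{\sigma_n(\mu)}\,\ket{n-1}.
\end{alignat*}
Here $\sigma_n(\mu)=[n+\mu]_q-(-1)^n[\mu]_q$, which is zero for $n=0$ and positive for $n\geqslant1$. The operators $A_0$ and $P$ are self-adjoint and $A_+^\dagger=A_-$. By \eqref{Delta}, the same holds on tensor products.

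\subsection{Notation}
Throughout the paper,
\[
p=-q,\qquad r=q^{1/2},\qquad \nu=q-q^{-1},\qquad \br u=\frac{u-u^{-1}}{\nu}.
\]
Thus $\br{\pm q^x}=\pm[x]_q$, and differences factor as
\begin{equation}\label{diff}
\nu\big(\br u-\br v\big)=\frac1v\Big(1-\frac vu\Big)(1+uv)=-v\Big(1-\frac uv\Big)\Big(1+\frac1{uv}\Big).
\end{equation}

\section{The Racah problem}
In this section the main theorem is stated, the bidiagonal action of the intermediate Casimir operators is exhibited, and the theorem is deduced from it.

\subsection{Statement of the result}
Let
\[
W=W^{(\epsilon_1,\mu_1)}\otimes W^{(\epsilon_2,\mu_2)}\otimes W^{(\epsilon_3,\mu_3)},
\]
with product basis $\ket{n_1,n_2,n_3}$. For $G\in\osp$, let $G^{(i)}$ be its action on the $i$th factor, and put $G^{(12)}=\Delta(G)\otimes1$ and $G^{(23)}=1\otimes\Delta(G)$. From now on, a symbol without superscript denotes the total action $(\Delta\otimes1)\Delta(G)$. In particular, $Q$ is the total Casimir operator. Coassociativity gives
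\begin{equation}\label{two}
\begin{aligned}
A_+&=A_+^{(12)}K^{(3)}P^{(3)}+(K^{(12)})^{-1}A_+^{(3)}\\
&=A_+^{(1)}K^{(23)}P^{(23)}+(K^{(1)})^{-1}A_+^{(23)}.
\end{aligned}
\end{equation}
The intermediate Casimir operators $Q^{(12)}$ and $Q^{(23)}$ are self-adjoint and commute with the total action. The \emph{Racah coefficients} are the inner products between their unit eigenvectors in a joint eigenspace of $A_0$ and $Q$.

Given an integer $N\geqslant0$, set
\[
\epsilon_4=(-1)^N\epsilon_1\epsilon_2\epsilon_3,\qquad \mu_4=N+\mu_1+\mu_2+\mu_3+1,
\]
and for $i=1,\dots,4$ set
\[
m_i=\epsilon_iq^{\mu_i},\qquad g_i=-m_i^2=-q^{2\mu_i},\qquad \tau_i=-\br{m_i}=-\epsilon_i[\mu_i]_q.
\]
We write $(u;p)_k=\prod_{i=0}^{k-1}(1-up^i)$, with several arguments denoting a product, and
\[
\qhyp{p^{-n},u_1,u_2,u_3}{z_1,z_2,z_3}=\sum_{k=0}^n\frac{(p^{-n},u_1,u_2,u_3;p)_k}{(p,z_1,z_2,z_3;p)_k}\,p^k.
\]
The $p$-Racah polynomials with parameters
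\begin{equation}\label{par}
\alpha=p^{-N-1},\qquad \beta=g_1g_2p^{N+1},\qquad \gamma=g_2,\qquad \delta=g_3
\end{equation}
are
\[
R_n(s)=\qhyp{p^{-n},\alpha\beta p^{n+1},p^{-s},\gamma\delta p^{s+1}}{\alpha p,\beta\delta p,\gamma p},\qquad 0\leqslant n,s\leqslant N.
\]
They satisfy \cite[\S14.2]{KLS}
\begin{equation}\label{orth}
\sum_{s=0}^N\Omega_sR_n(s)R_{n'}(s)=h_n\delta_{nn'},
\end{equation}
where
\begin{align*}
\Omega_s&=\frac{(\alpha p,\beta\delta p,\gamma p,\gamma\delta p;p)_s}{(p,\gamma\delta p/\alpha,\gamma p/\beta,\delta p;p)_s}\,
\frac{1-\gamma\delta p^{2s+1}}{(\alpha\beta p)^s(1-\gamma\delta p)},\\
h_n&=\frac{(1/\beta,\gamma\delta p^2;p)_N}{(\gamma p/\beta,\delta p;p)_N}\,
\frac{(1-\beta p^{-N})(\gamma\delta p)^n}{1-\beta p^{2n-N}}\,
\frac{(p,\beta p,\beta p^{-N}/\gamma,p^{-N}/\delta;p)_n}{(\beta p^{-N},\beta\delta p,\gamma p,p^{-N};p)_n}.
\end{align*}
We also need Sears' transformation \cite[(III.15)]{GR}: if $z_1z_2z_3=p^{1-n}u_1u_2u_3$, then
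\begin{multline}\label{Sears}
\qhyp{p^{-n},u_1,u_2,u_3}{z_1,z_2,z_3}\\
=u_1^n\,\frac{(z_2/u_1,z_3/u_1;p)_n}{(z_2,z_3;p)_n}\;
\qhyp{p^{-n},u_1,z_1/u_2,z_1/u_3}{z_1,p^{1-n}u_1/z_2,p^{1-n}u_1/z_3}.
\end{multline}
Both \eqref{orth} and \eqref{Sears} are identities between rational functions, so they hold for a negative base. No denominator vanishes in our use of them, because every factor $1-z$ in a denominator has $|z|\neq1$.

\begin{theorem}[Genest--Vinet--Zhedanov]\label{main}
The module $W$ is the direct sum of joint eigenspaces of $A_0$ and $Q$, indexed by integers $N,j\geqslant0$, with eigenvalues $j+\mu_4+\frac12$ and $\tau_4$. The eigenspace $(N,j)$ has dimension $N+1$. On it, $Q^{(12)}$ and $Q^{(23)}$ have the simple eigenvalues
\begin{alignat*}{2}
\tau_{12}(n)&=(-1)^{n+1}\epsilon_1\epsilon_2\,[n+\mu_1+\mu_2+\tfrac12]_q,\qquad& n&=0,\dots,N,\\
\tau_{23}(s)&=(-1)^{s+1}\epsilon_2\epsilon_3\,[s+\mu_2+\mu_3+\tfrac12]_q,\qquad& s&=0,\dots,N.
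\end{alignat*}
The phases of the corresponding unit eigenvectors $e_n$ and $f_s$ can be chosen so that
\begin{equation}\label{racah}
\begin{bmatrix}\tau_1&\tau_2&\tau_3\\ \tau_{12}(n)&\tau_{23}(s)&\tau_4\end{bmatrix}
:=\langle f_s,e_n\rangle=(-1)^n\sqrt{\frac{\Omega_s}{h_n}}\;R_n(s).
\end{equation}
In particular, the Racah coefficients depend neither on $j$ nor on $\epsilon_1,\epsilon_2,\epsilon_3$.
\end{theorem}

\subsection{Main observation: two bidiagonal matrices}
Let $W_N$ be the span of the $\ket{n_1,n_2,n_3}$ with $n_1+n_2+n_3=N$, and let $L_N=W_N\cap\ker A_-$. Since $A_+^\dagger=A_-$,
\begin{equation}\label{split}
W_N=L_N\oplus A_+W_{N-1},\qquad W_{-1}=0.
\end{equation}
The operators
\[
X=-Q^{(12)},\qquad Y=-Q^{(23)}
\]
preserve both summands. They therefore commute with the projection $\pi:W_N\to L_N$.

\begin{lemma}\label{key}
The space $L_N$ has a basis $v_0,\dots,v_N$, with $v_k$ proportional to $\pi\ket{k,0,N-k}$, in which
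\begin{equation}\label{bidiag}
Xv_k=x_kv_k+\phi_kv_{k-1},\qquad Yv_k=y_kv_k+v_{k+1}.
\end{equation}
Here $v_{-1}=v_{N+1}=0$ and
\begin{equation}\label{entries}
\begin{gathered}
x_k=\br{rm_1m_2p^k},\qquad y_k=\br{rm_2m_3p^{N-k}},\\
\phi_k=\big(\br{m_1}-\br{m_1p^k}\big)\big(\br{m_3}-\br{m_3p^{N+1-k}}\big).
\end{gathered}
\end{equation}
Moreover $\phi_0=\phi_{N+1}=0$, and $\phi_k\neq0$ for $1\leqslant k\leqslant N$.
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $A_+W_{N-1}$. The vector $A_+\ket{n_1,n_2,n_3}$ is a combination, with non-zero coefficients, of the three vectors obtained by raising one index. Modulo $A_+W_{N-1}$, a positive middle index can thus always be lowered. Hence the vectors $w_k=\pi\ket{k,0,N-k}$ span $L_N$. They form a basis, since $\dim L_N\geqslant\dim W_N-\dim W_{N-1}=N+1$.

Put $l=N-k$, $\kappa=q^{(\mu_2+1/2)/2}$ and $t=q^{(N+\mu_1+\mu_3)/2}$. The middle factor is annihilated by $A_-^{(2)}$, so \eqref{Delta} gives
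\begin{align*}
A_-^{(12)}\ket{k,0,l}&=\epsilon_2\,\kappa\sqrt{\sigma_k(\mu_1)}\;\ket{k-1,0,l},\\
A_-^{(23)}\ket{k,0,l}&=\kappa^{-1}\sqrt{\sigma_l(\mu_3)}\;\ket{k,0,l-1}.
\end{align*}
Apply the first line of \eqref{two} to $\ket{k-1,0,l}$ if $k\geqslant1$, and the second to $\ket{k,0,l-1}$ if $l\geqslant1$. The left-hand sides are $\equiv0$, so
\begin{align*}
A_+^{(12)}\ket{k-1,0,l}&\equiv-\epsilon_3(-1)^l(\kappa t)^{-1}\sqrt{\sigma_{l+1}(\mu_3)}\;\ket{k-1,0,l+1},\\
A_+^{(23)}\ket{k,0,l-1}&\equiv\epsilon_2\epsilon_3(-1)^l\,\kappa t\,\sqrt{\sigma_{k+1}(\mu_1)}\;\ket{k+1,0,l-1}.
\end{align*}
Insert these four formulas in the first expression \eqref{Q} for the Casimir operator. With $\rho_k=\sqrt{\sigma_k(\mu_1)\sigma_{N+1-k}(\mu_3)}$, the result is
\[
Xw_k=x_kw_k+(-1)^N\epsilon_1\epsilon_3\,t^{-1}\rho_k\,w_{k-1},\qquad
Yw_k=y_kw_k-t\rho_{k+1}\,w_{k+1}.
\]
The vectors $v_k=(-t)^k\rho_1\cdots\rho_k\,w_k$ then satisfy \eqref{bidiag} with $\phi_k=(-1)^{N+1}\epsilon_1\epsilon_3\rho_k^2$. This agrees with \eqref{entries}, because $\epsilon_i(-1)^k\sigma_k(\mu_i)=\br{m_ip^k}-\br{m_i}$.
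\end{proof}

\begin{remark}
Projecting product vectors on extremal vectors is the idea behind the projection operator method \cite{STK}, although no formula for $\pi$ is needed here. The first paragraph of the proof is dual to the familiar fact that a lowest weight vector is determined by its components with one factor in the ground state; compare the Cauchy--Kowalewska extension in \cite{DD}. Choosing the \emph{middle} factor is what makes both operators bidiagonal.
\end{remark}

\subsection{Spectra}
Iterating \eqref{split} gives $W=\sum_{N,j}A_+^jL_N$. By \eqref{Q}, $Q$ acts on $L_N$ as $-[A_0-\frac12]_qP=\tau_4$, and it has the same value on $A_+^jL_N$. Distinct pairs $(N,j)$ give distinct pairs of eigenvalues of $A_0$ and $Q$, so the $A_+^jL_N$ are the joint eigenspaces.

The second expression in \eqref{Q} shows that $A_-A_+=\sigma_{j+1}(\mu_4)>0$ on $A_+^jL_N$. Hence $A_+^j$ is a positive multiple of an isometry on $L_N$. As it commutes with $X$ and $Y$, it suffices to work on $L_N$. There the matrices \eqref{bidiag} are triangular, with eigenvalues $x_n=-\tau_{12}(n)$ and $y_{N-s}=-\tau_{23}(s)$. These are simple, since their absolute values increase strictly with $n$ and $s$. Only \eqref{racah} remains to be proved.

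\subsection{The Racah coefficients as $p$-Racah polynomials}
Take the inner product to be linear in its second argument. Write $e_n=\sum_kc_k(n)v_k$ and $d_k(s)=\langle f_s,v_k\rangle$. By \eqref{bidiag} and the self-adjointness of $Y$,
\[
\phi_{k+1}\,c_{k+1}(n)=(x_n-x_k)\,c_k(n),\qquad d_{k+1}(s)=(y_{N-s}-y_k)\,d_k(s)
\]
for $0\leqslant k<N$. Consequently, as for any split basis (cf.\ \cite{T05}),
\begin{equation}\label{sum}
\langle f_s,e_n\rangle=c_0(n)\,d_0(s)\sum_{k=0}^n\;\prod_{i=0}^{k-1}\frac{(x_n-x_i)(y_{N-s}-y_i)}{\phi_{i+1}}.
\end{equation}
Each fraction consists of four differences of brackets. Factor the two that contain $m_1$ by the first form of \eqref{diff}, and the two that contain $m_3$ by the second. The monomial prefactors combine to $p$, and the fraction becomes
\[
p\;\frac{(1-p^{i-n})(1-g_1g_2p^{i+n+1})}{(1-p^{i+1})(1-g_1p^{i+1})}\cdot
\frac{(1-p^{i+s-N})\big(1-p^{i-s-N-1}/(g_2g_3)\big)}{(1-p^{i-N})(1-p^{i-N}/g_3)}.
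\]
The sum in \eqref{sum} is therefore
\[
\qhyp{p^{-n},\ g_1g_2p^{n+1},\ p^{s-N},\ p^{-s-N-1}/(g_2g_3)}{p^{-N},\ g_1p,\ p^{-N}/g_3}.
\]
This is already a $p$-Racah polynomial, evaluated at $N-s$. By \eqref{Sears}, with the parameters in the order shown, it equals $R_n(s)$ times a factor independent of $s$. Thus
\[
\langle f_s,e_n\rangle=\chi_n\,\omega_s\,R_n(s)
\]
for some numbers $\chi_n$ and $\omega_s$.

This matrix is unitary. Hence no $\chi_n$ or $\omega_s$ vanishes, the real matrix $(R_n(s))$ is invertible, and we may rescale so that $\omega_0=1$. Since $R_0=1$, orthogonality of row $n=0$ to the other rows reads
\[
\sum_{s=0}^N|\omega_s|^2R_n(s)=0,\qquad n=1,\dots,N.
\]
These $N$ independent equations determine the $|\omega_s|^2$ up to a common factor. By \eqref{orth} the $\Omega_s$ satisfy them, and $\Omega_0=1$, so $|\omega_s|^2=\Omega_s$. Each row has norm one, so $|\chi_n|^2h_n=1$. Choosing the phases of $f_s$ and $e_n$ so that $\omega_s>0$ and $(-1)^n\chi_n>0$ gives \eqref{racah}. Theorem~\ref{main} is proved. \qed

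\section{The $q$-deformed Bannai--Ito algebra}
In this section the algebraic identities on which the proof in \cite{GVZ} rests are derived from Lemma~\ref{key}.

Let $c=r+r^{-1}$ and $\{A,B\}_q=rAB+r^{-1}BA$. For each cyclic permutation $(ijk)$ of $(123)$, put $\theta_k=Q^{(i)}Q^{(j)}+Q^{(k)}Q$. Define
\[
Z=\{X,Y\}_q-c\,\theta_2.
\]
In the notation of \cite{GVZ}, $(I_1,I_2,I_3)=(Y,Z,X)$ and $\iota_k=c\,\theta_k$.

\begin{theorem}[Genest--Vinet--Zhedanov]\label{alg}
On $W$ one has
\begin{equation}\label{rel}
\{Z,X\}_q=Y+c\,\theta_1,\qquad \{Y,Z\}_q=X+c\,\theta_3.
\end{equation}
On the eigenspace $Q=\tau_4$, the operator
\[
C=-r\nu\,YZX+qX^2+qY^2+q^{-1}Z^2+\nu\big(r\theta_1Y-r^{-1}\theta_2Z+r\theta_3X\big)
\]
takes the value
\begin{equation}\label{Cval}
\tau_1^2+\tau_2^2+\tau_3^2+\tau_4^2-\nu^2\tau_1\tau_2\tau_3\tau_4-q/(1+q)^2.
\end{equation}
\end{theorem}

All these operators commute with $A_+$. It is again enough to work on $L_N$, where $\theta_k=\tau_i\tau_j+\tau_k\tau_4$ is a real number. We use $\br q=1$, $\br r=1/c$ and the elementary rules
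\begin{align}
\br{uv}&=u\br v+v^{-1}\br u,\label{add}\\
\br{uw}\br{vw}&=\br u\br v+\br w\br{uvw}.\label{prod}
\end{align}

\subsection{The relations}
The difference of the two sides of the first relation is
\[
D=X^2Y+(q+q^{-1})XYX+YX^2-c^2\theta_2X-Y-c\,\theta_1.
\]
It is self-adjoint, so it vanishes if it is nilpotent. Denote by $M_{jk}$ the coefficient of $v_j$ in $Mv_k$. By \eqref{bidiag}, $Z$ is tridiagonal and $D_{jk}=0$ for $j>k+1$. It thus suffices to show that $D_{k+1,k}=D_{kk}=0$.

Fix $k$ and put $a=rm_1p^k$, $b=rm_3p^{N-k}$ and $m=m_2$. Then
\[
x_k=\br{am},\qquad x_{k+1}=-\br{qam},\qquad y_k=\br{bm},\qquad \tau_4=-\br{abm}.
\]
For $k<N$, rule \eqref{add} gives
\[
Z_{k+1,k}=rx_{k+1}+r^{-1}x_k=-ram,\qquad rx_k+r^{-1}x_{k+1}=-(ram)^{-1}.
\]
Hence $D_{k+1,k}=Z_{k+1,k}\,(rx_k+r^{-1}x_{k+1})-1=0$.

For the diagonal, put $\xi=\tau_1-a/c$ and $\eta=\tau_3-1/(cb)$. By \eqref{entries} and \eqref{add},
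\begin{align*}
\phi_k&=(\tau_1+\br{a/r})(\tau_3-\br{rb})=(\xi+r\br a)(\eta-r\br b),\\
\phi_{k+1}&=(\tau_1-\br{ra})(\tau_3+\br{b/r})=(\xi-r^{-1}\br a)(\eta+r^{-1}\br b).
\end{align*}
It follows that
\begin{align*}
r\phi_{k+1}+r^{-1}\phi_k&=c\,(\xi\eta-\br a\br b),\\
\phi_k-\phi_{k+1}&=c\tau_3\br a-c\tau_1\br b+\br{b/a}.
\end{align*}
Since $x_ky_k=\br a\br b+\tau_2\tau_4$ by \eqref{prod}, we get
\begin{equation}\label{Zkk}
\begin{aligned}
Z_{kk}&=c\,x_ky_k+r\phi_{k+1}+r^{-1}\phi_k-c\,\theta_2\\
&=c\,(\xi\eta-\tau_1\tau_3)=\frac a{cb}-\frac{\tau_1}b-a\tau_3.
\end{aligned}
\end{equation}
The $k$th diagonal entry of $\{Z,X\}_q$ is $c\,x_kZ_{kk}+r\phi_kZ_{k,k-1}+r^{-1}\phi_{k+1}Z_{k+1,k}$. This equals $c\,x_kZ_{kk}+am(\phi_k-\phi_{k+1})$, including at $k=0$ and $k=N$, because $\phi_0=\phi_{N+1}=0$. Explicitly, it is
\[
\Big(am\br{b/a}+\frac ab\br{am}\Big)-c\tau_1\Big(am\br b+\frac1b\br{am}\Big)-c\tau_3\Big(am\br{1/a}+a\br{am}\Big).
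\]
By \eqref{add} with $u=am$, the three parentheses are $y_k$, $-\tau_4$ and $-\tau_2$. The entry is therefore $y_k+c\,\theta_1$, so $D_{kk}=0$ and $D=0$.

In the reversed basis $v'_k=\phi_N\phi_{N-1}\cdots\phi_{N-k+1}\,v_{N-k}$, formulas \eqref{bidiag} and \eqref{entries} hold with $X\leftrightarrow Y$ and $m_1\leftrightarrow m_3$. This exchange fixes $\theta_2$ and swaps $\theta_1$ with $\theta_3$. It turns $D=0$ into the second relation of \eqref{rel}.

\subsection{The value of the Casimir operator}
We first check that $C$ commutes with $Y$. Moving $Y$ to the left by means of
\[
XY=-q^{-1}YX+r^{-1}(Z+c\,\theta_2),\qquad ZY=-qYZ+r(X+c\,\theta_3)
\]
gives
\begin{align*}
[rYZX,Y]&=Y(Z^2-X^2)+cY(\theta_2Z-\theta_3X),\\
\nu^{-1}[qX^2+q^{-1}Z^2,Y]&=Y(Z^2-X^2)+\theta_2X-\theta_3Z,\\
[r\theta_3X-r^{-1}\theta_2Z,Y]&=cY(\theta_2Z-\theta_3X)-\theta_2X+\theta_3Z.
\end{align*}
The first line is the sum of the other two, so $[C,Y]=0$. As $v_0$ generates $L_N$ under $Y$, it remains to compute $Cv_0$.

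Take $k=0$ above, so that $a=rm_1$ and $\xi=-r\br a$. Put $w=m_1m_2$ and $u=rw=am$. By \eqref{Zkk}, $Z_{00}=r\br a/b-a\tau_3$, and \eqref{add} gives $Z_{00}+ruy_0=-r\zeta$ with $\zeta=m_1\tau_3+m_2\tau_4$. Since $Z_{10}=-ru$,
\begin{gather*}
Xv_0=\br u\,v_0,\qquad Zv_0=-r(\zeta+uY)v_0,\\
q^{-1}Z^2v_0=\big((\zeta-quY)(\zeta+uY)-u(\br u+c\,\theta_3)\big)v_0.
\end{gather*}
The last formula follows from the second one and the rule for $ZY$. Set $\zeta'=\zeta+\nu\theta_2=\tau_3/m_1+\tau_4/m_2$. Substitution in $C$ yields
\begin{multline*}
Cv_0=\Big((\zeta'-qu^{-1}Y)(\zeta+uY)+qY^2+r\nu\theta_1Y\\
+\br{rw}\br{w/r}-(w+w^{-1})\theta_3\Big)v_0.
\end{multline*}
The terms in $Y^2$ cancel. So do those in $Y$, because $w\zeta'-\zeta/w=-\nu\theta_1$. For the constant term, \eqref{prod} and \eqref{add} give
\[
\br{rw}\br{w/r}=\br w^2-c^{-2}=\tau_1^2+\tau_2^2+(w+w^{-1})\tau_1\tau_2-c^{-2},
\]
while
\[
\zeta\zeta'=\tau_3^2+\tau_4^2+\Big(\frac{m_1}{m_2}+\frac{m_2}{m_1}\Big)\tau_3\tau_4
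=\tau_3^2+\tau_4^2+(w+w^{-1}-\nu^2\tau_1\tau_2)\tau_3\tau_4.
\]
Adding these and subtracting $(w+w^{-1})\theta_3$ leaves \eqref{Cval}, since $c^{-2}=q/(1+q)^2$. Theorem~\ref{alg} is proved. \qed

\begin{remark}
Theorem~\ref{alg} also holds in $\osp^{\otimes3}$ itself, with the Casimir operators in place of the $\tau_i$. Indeed, an element of the algebra generated by $A_\pm$, $K^{\pm1}$, $P$ is a finite sum $\sum A_+^iF_{ij}(K,P)A_-^j$, where $F_{ij}$ is a Laurent polynomial in $K$ and has degree at most one in $P$. Suppose that a non-zero element annihilates every $W^{(\epsilon,\mu)}$, and apply it to $\ket j$ for the least $j$ that occurs. This gives $F_{ij}(q^{(\mu+1/2)/2},\epsilon)=0$ for all $i$, $\mu$ and $\epsilon$, a contradiction. The direct sum of these modules is therefore faithful, and so is its tensor cube.
\end{remark}

\section{The $q\to1$ limit}
The degeneration of the $p$-Racah polynomials to the Bannai--Ito polynomials as $p\to-1$ is classical \cite{BI}, and it can be seen directly in \eqref{sum}. Take $\epsilon_1=\epsilon_2=\epsilon_3=1$. As $q\to1$,
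\begin{gather*}
x_k\to(-1)^k(k+\mu_1+\mu_2+\tfrac12),\qquad y_{N-s}\to(-1)^s(s+\mu_2+\mu_3+\tfrac12),\\
\phi_k\to(-1)^{N+1}\,\widetilde\sigma_k(\mu_1)\,\widetilde\sigma_{N+1-k}(\mu_3),
\end{gather*}
where $\widetilde\sigma_k(\mu)$ is $k$ for even $k$ and $k+2\mu$ for odd $k$. The limits of $\phi_1,\dots,\phi_N$ are non-zero, so the sum in \eqref{sum} converges term by term. The limiting sequences are those of the Bannai--Ito family in the list of \cite{T05}.

\section{Conclusion}
The Racah problem for $\osp$ has been reduced to the two bidiagonal matrices of Lemma~\ref{key}. Their diagonals give the spectra, the pairing of their eigenvectors gives the $p$-Racah polynomials, and a few of their matrix entries give the $q$-deformed Bannai--Ito algebra.

The lemma relies on two features of the algebra: the coproduct of $A_\pm$ has two terms, and the Casimir operator is built from $A_+A_-$ and diagonal operators. It would be natural to look for a similar choice of vectors in products of more than three modules, where multivariate $p$-Racah polynomials occur \cite{DD}.

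\end{document}
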